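\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage{times}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newenvironment{definition}{\begin{Def} \rm}{\end{Def}}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{corollary}[Def]{Corollary}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{example}[Def]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\notperp}{\mathbin{\not\perp}}
\newcommand{\oc}{^\perp}
\newcommand{\CL}{{\mathsf C}}
\newcommand{\lin}[1]{\langle #1\rangle}
\newcommand{\Reals}{{\mathbb R}}
\newcommand{\Complexes}{{\mathbb C}}

\begin{document}

\title{Ortholattices of subspaces \\ and the incomplete inner-product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
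\maketitle

\begin{abstract}\parindent0pt\parskip1ex

\noindent The subspaces of an inner-product space $S$ that coincide with their double orthocomplement form an ortholattice $\CL(S)$. According to Amemiya and Araki, the orthomodular law holds in $\CL(S)$ exactly if $S$ is a Hilbert space. We consider the problem which laws remain valid when completeness is given up, and which ortholattices can be represented by subspaces at all.

We show that every countable ortholattice embeds into $\CL(S)$ whenever $S$ is separable and contained in a proper, weakly $\sigma$-compact subspace of its completion. This covers the usual incomplete sequence and function spaces. Consequently, a separable pre-Hilbert space that carries a finer Fr\'echet topology is complete as soon as $\CL(S)$ satisfies any non-trivial identity. We also embed every countable ortholattice into the subspace ortholattice of any Hermitian space of countably infinite dimension, and we represent ortholattices of arbitrary size over any non-Archimedean ordered field.

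\end{abstract}

\section{Introduction}
\label{sec:introduction}

Since the work of Birkhoff and von Neumann \cite{BiNe}, the closed subspaces of a Hilbert space have been read as the propositions about a quantum system. Only the orthogonality relation is needed to define them: a subspace is closed exactly if it equals its double orthocomplement. The same definition makes sense in any inner-product space $S$ and it always leads to a complete ortholattice, which we denote by $\CL(S)$. Metric completeness is an assumption of a different kind than linearity or orthogonality. One would therefore like to know how much of the logic of a Hilbert space is owed to its linear structure and how much to its completeness.

For particular laws, the answer is classical. By the theorem of Amemiya and Araki, $\CL(S)$ is orthomodular if and only if the pre-Hilbert space $S$ is complete \cite{AmAr}. By a theorem of Keller, the subspace ortholattice of a Hermitian space is modular if and only if the dimension is finite \cite{Kel}. The first result has been followed by many further completeness criteria, see \cite{HaPt,Dvu}. It is moreover behind two well-known negative results: the MacNeille completion of a modular ortholattice need not be orthomodular \cite{Ada}, and orthomodularity is not a first-order property of the orthogonality relation \cite{Gol2}. A recent account of the completion problems is found in \cite{HaWa}, and the algebraic theory of the spaces is developed in \cite{Gro}.

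These theorems say that certain laws get lost. They leave open whether any law survives. There are reasons to expect that some do. The ortholattice $\CL(S)$ is always atomistic, it has the covering property, and it is the MacNeille completion of a modular ortholattice \cite{MaMa}. We will in fact see that a weakened form of orthomodularity holds in every dense hyperplane of a Hilbert space. The problem we address is thus the following. Is there an identity, apart from those true in all ortholattices, that holds in $\CL(S)$ for every inner-product space $S$? More specifically, which ortholattices embed into $\CL(S)$, for instance when $S$ is the space of finitely supported sequences, the space of continuous functions on an interval, or the Schwartz space? We are not aware of a previous answer for any of these spaces.

We show that no law survives. Each of the three spaces contains a copy of every countable ortholattice. More generally, this holds for each separable pre-Hilbert space that is {\it thin}, by which we mean that it lies in a proper subspace of its completion that is a countable union of weakly compact sets. Every space that is not barrelled is thin. Hence the logic of any single such space is the minimal orthologic of \cite{Gol1}. It also follows that, for separable spaces carrying a finer Fr\'echet topology, the orthomodular law in the Amemiya--Araki Theorem can be replaced by the requirement that some non-trivial identity hold.

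On the algebraic side, we prove that every countable ortholattice embeds, with all its existing joins and meets, into the subspace ortholattice of any Hermitian space of countably infinite dimension. Over a non-Archimedean ordered field, ortholattices of any cardinality can be represented, whereas over the real or complex numbers this fails at $\aleph_1$. As a consequence, every ortholattice embeds into the MacNeille completion of a modular ortholattice. This is a counterpart of Harding's theorem on the completions of distributive lattices \cite{Har}.

Our method is to attach elements of the given ortholattice, as labels, to linearly independent vectors. Vectors with orthogonal labels are kept orthogonal, and each unwanted orthogonality is destroyed by a vector added later. To enlarge mutually orthogonal families inside a dense subspace one vector at a time is the technique of Amemiya and Araki, who work with two families. In our situation, there are countably many families and there are uncountably many vectors whose position must be controlled. Weak compactness allows us to deal with the latter in countably many finite steps.

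Sections~\ref{sec:orthosets}--\ref{sec:thin} are preparatory and concern orthosets, Hermitian spaces, and thin pre-Hilbert spaces, respectively. The algebraic representation theorems are proved in Section~\ref{sec:bases}. In Section~\ref{sec:configurations}, we introduce the finite configurations from which, in Section~\ref{sec:embedding}, the representation in a thin space is built. Section~\ref{sec:laws} contains the consequences for identities, completions, and completeness.

\section{Orthosets and ortholattices}
\label{sec:orthosets}

An {\it ortholattice} is a bounded lattice with an order-reversing involution $\oc$ such that $a \wedge a\oc = 0$ for all $a$. We always assume that $0 \neq 1$, and we write $a \perp b$ for $a \leq b\oc$. An {\it embedding} of ortholattices is an injective map preserving $\wedge$, $\vee$, and $\oc$. It is called {\it regular} if it preserves all meets, and hence all joins, that exist in its domain. An identity in the language of ortholattices is called {\it non-trivial} if it fails in some ortholattice. ``Countable'' includes ``finite''.

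\begin{definition}
An ortholattice is called {\it universal} if every countable ortholattice embeds into it.
\end{definition}

\begin{lemma} \label{lem:universal}
A universal ortholattice does not satisfy any non-trivial identity.
\end{lemma}

\begin{proof}
A non-trivial identity fails in a finitely generated ortholattice, which is countable.
\end{proof}

Ortholattices are conveniently described by their orthogonality relation.

\begin{definition}
By an {\it orthoset}, we mean a non-empty set $X$ with a symmetric and irreflexive relation $\perp$. For $A \subseteq X$, we let $A\oc$ be the set of those $x \in X$ that are orthogonal to all elements of $A$, and we call $A$ {\it orthoclosed} if $A = A^{\perp\perp}$.
\end{definition}

The orthoclosed subsets form a complete ortholattice $\CL(X)$, whose meets are the intersections.

\begin{example} \label{ex:MacNeille}
Let $L$ be an ortholattice. Then $X = L \setminus \{0\}$ is an orthoset and $\CL(X)$ is the MacNeille completion of $L$. In particular, $a \mapsto \{ x \in X \colon x \leq a \}$ is a regular embedding of $L$ into $\CL(X)$ \cite{Mac}.
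\end{example}

\section{Hermitian spaces}
\label{sec:Hermitian}

By a {\it Hermitian space}, we mean a non-zero linear space $H$ over a skew field with involution, together with a Hermitian form $(\cdot,\cdot)$ that is linear in the first argument and anisotropic. The latter means that $(u,u) = 0$ only for $u = 0$. We write $u \perp v$ if $(u,v) = 0$, and we denote the linear span of $\Gamma \subseteq H$ by $\lin\Gamma$. The {\it dimension} of $H$ is the cardinality of a Hamel basis. A {\it pre-Hilbert space} is a positive definite Hermitian space over $\Reals$ or $\Complexes$, the involution being the usual one.

The subspaces $A$ of $H$ such that $A = A^{\perp\perp}$ form the complete ortholattice $\CL(H)$. Up to the presence of the zero vector, this is the ortholattice associated with the orthoset $H \setminus \{0\}$.

Owing to the anisotropy, the Gram--Schmidt process can be applied in $H$. Hence $H = E \oplus E\oc$ for each finite-dimensional subspace $E$, and a space of countable dimension has an orthogonal Hamel basis. The finite-dimensional subspaces and their orthocomplements form a modular subortholattice of $\CL(H)$, which we denote by $\CL_0(H)$. As it is join-dense and meet-dense, its MacNeille completion is $\CL(H)$. For these facts, see \cite{Mac,MaMa}.

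In the real or complex case, Bessel's inequality limits what can be represented.

\begin{proposition} \label{prop:aleph-one}
There is an orthomodular lattice of cardinality $\aleph_1$ that does not embed into $\CL(S)$ for any pre-Hilbert space $S$.
\end{proposition}

\begin{proof}
Let $L$ be the horizontal sum of the Boolean algebra $\{0, c, c\oc, 1\}$ and the Boolean algebra of finite and cofinite subsets of $\omega_1$. The atoms $a_\alpha$, $\alpha < \omega_1$, of the second summand are mutually orthogonal and we have $c \wedge a_\alpha\oc = 0$.

Assume that $\phi \colon L \to \CL(S)$ is an embedding and let $u \in \phi(c)$ be non-zero. For each $\alpha$, we have $u \notin \phi(a_\alpha)\oc$, so that there is a unit vector $u_\alpha \in \phi(a_\alpha)$ with $u \notperp u_\alpha$. But $(u_\alpha)_\alpha$ is an uncountable orthonormal family, in contradiction to Bessel's inequality.
\end{proof}

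\section{Thin pre-Hilbert spaces}
\label{sec:thin}

In this section, $S$ is a pre-Hilbert space and $H$ is its completion. A bar denotes the closure in $H$. Note that $\bar A \cap S = A$ for any $A \in \CL(S)$.

We begin by showing that incompleteness alone does not make $\CL(S)$ universal. Consider the terms
\[ t \;=\; (x \wedge y) \vee \big(y \wedge (x \wedge y)\oc\big), \qquad
   t_i \;=\; t \vee (z_i \wedge y), \quad i = 1, 2, 3. \]
We always have $t \leq t_i \leq y$ and $t\oc \wedge y = 0$, and the orthomodular law says that $t = y$.

\begin{proposition} \label{prop:hyperplane}
The identity
\begin{equation} \label{fml:identity}
t_1 \wedge (t_2 \vee t_3) \;=\; (t_1 \wedge t_2) \vee (t_1 \wedge t_3)
\end{equation}
is non-trivial. It holds in $\CL(S)$ if $S$ has codimension $1$ in $H$.
\end{proposition}

\begin{proof}
Let $P$ be a finite non-distributive lattice. Place $P$ and its dual side by side and add a new bottom and a new top element. The result is an ortholattice, in which $\oc$ interchanges $P$ with its dual. If $x$ is the least and $y$ the greatest element of $P$, then $t = x$, and $t_i = z_i$ for any $z_i \in P$. Hence (\ref{fml:identity}) fails.

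Let now $S$ have codimension $1$ and let $A, B \in \CL(S)$ be the values of $t$ and $y$. Let $D$ be the orthocomplement of $\bar A$ in $\bar B$. Then $D \cap S = A\oc \cap B = \{0\}$ and hence $\dim D \leq 1$. For any $C \in \CL(S)$ between $A$ and $B$, it follows that $\bar C \in \{ \bar A, \bar B \}$ and thus $C \in \{A, B\}$. Therefore $t_1, t_2, t_3$ take their values in a chain, and (\ref{fml:identity}) holds.
\end{proof}

We shall accordingly require $S$ to be small in $H$ in the following sense.

\begin{definition} \label{def:thin}
$S$ is called {\it thin} if there is a linear subspace $R$ such that $S \subseteq R \subsetneq H$ and $R$ is the union of countably many weakly compact subsets of $H$.
\end{definition}

Evidently, a dense subspace of a thin space is thin. We recall that $S$ is {\it barrelled} if every pointwise bounded set of continuous linear functionals on $S$ is bounded in norm.

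\begin{lemma} \label{lem:criteria}
$S$ is thin in each of the following cases.
\begin{itemize}
\item[\rm (i)] $S$ is not barrelled.
\item[\rm (ii)] $S$ is incomplete, and $S$ is a Fr\'echet space in some topology that is finer than the norm topology.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): There is an unbounded set $\Phi \subseteq H$ such that $p(u) = \sup_{v \in \Phi} |(u,v)|$ is finite for all $u \in S$. Let $R = \{ u \in H \colon p(u) < \infty \}$. By the Banach--Steinhaus Theorem, $R \neq H$. Moreover, $R$ is the union of the sets $\{ u \colon \|u\| \leq n, \; p(u) \leq n \}$, which are bounded and weakly closed.

Ad (ii): A linear map with closed graph from a barrelled space to a Fr\'echet space is continuous \cite[IV.8]{Sch}. If $S$ were barrelled, the two topologies would therefore coincide and $S$ would be complete. Hence part (i) applies.
\end{proof}

\begin{example} \label{ex:thin}
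By Lemma~\ref{lem:criteria}{\rm (ii)}, the following spaces are thin: $\ell^p$ as a subspace of $\ell^2$, where $1 \leq p < 2$; the space $C[0,1]$ as a subspace of $L^2[0,1]$; the Schwartz space as a subspace of $L^2(\Reals^n)$; and the domain of any densely defined, closed, unbounded operator on a Hilbert space. So are all their dense subspaces.
\end{example}

The next lemma provides the room for the perturbations needed later on. Orthocomplements are taken in $H$.

\begin{lemma} \label{lem:room}
Let $R$ be as in Definition~\ref{def:thin} and let $E$ and $N$ be finite-dimensional subspaces of $H$.
\begin{itemize}
\item[\rm (i)] $R + E \neq H$.
\item[\rm (ii)] $N\oc \setminus (R + E)$ is dense in $N\oc$.
\item[\rm (iii)] $(S \cap N\oc) \setminus E$ is dense in $N\oc$.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): Assume $R + E = H$. Passing to a subspace of $E$, we may suppose that the sum is direct. Let $\pi$ be the projection onto $E$ with kernel $R$. Write $R = \bigcup_n C_n$ with weakly compact sets $C_1 \subseteq C_2 \subseteq \ldots$, and let $B$ be the closed unit ball of $E$. The sets $C_n + nB$ are closed and cover $H$. By Baire's Theorem, one of them has an interior point. As $\pi$ is bounded on this set, $\pi$ is continuous. Thus $R$ is closed. As $R$ is also dense, we get $R = H$, a contradiction.

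Ad (ii): By part (i), $R + E + N \neq H$. Hence $N\oc \cap (R + E)$ is a proper linear subspace of $N\oc$ and its complement is dense.

Ad (iii): Let $P$ be the orthogonal projection onto $N$. Since $P(S)$ is dense in $N$, it equals $N$, and there is a linear map $\sigma \colon N \to S$ such that $P \sigma$ is the identity. The continuous map $u \mapsto u - \sigma P u$ sends $H$ onto $N\oc$ and $S$ into $S \cap N\oc$. Hence $S \cap N\oc$ is dense in $N\oc$. As $H$ is infinite-dimensional, so is $S \cap N\oc$, and removing $E$ does not affect the density.
\end{proof}

\section{Representations: labelled bases}
\label{sec:bases}

We now turn to the representation problem and treat the algebraic case first. Here, the representing subspaces will be spanned by subsets of one and the same basis.

\begin{definition}
Let $X$ be an orthoset and let $H$ be a Hermitian space. An {\it $X$-basis} of $H$ is a Hamel basis $(v_i)_{i \in I}$ together with a family $(x_i)_{i \in I}$ of elements of $X$, called the {\it labels}, such that the following holds:
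\begin{itemize}
\item[\rm (B1)] Every element of $X$ occurs as a label.
\item[\rm (B2)] $x_i \perp x_j$ implies $v_i \perp v_j$.
\item[\rm (B3)] Let $J \subseteq I$ be finite, let $i \in J$, and let $y \in X$ be such that $y \notperp x_i$. Then there is a $k \in I$ such that $x_k = y$, $\,v_k \notperp v_i$, and $v_k \perp v_j$ for all $j \in J \setminus \{i\}$.
\end{itemize}
\end{definition}

\begin{lemma} \label{lem:basis}
If $H$ possesses an $X$-basis, then $\CL(X)$ embeds regularly into $\CL(H)$.
\end{lemma}

\begin{proof}
For $A \subseteq X$, put $V(A) = \lin{\{ v_i \colon x_i \in A \}}$. We claim that $V(A)\oc = V(A\oc)$.

By (B2), $V(A\oc) \subseteq V(A)\oc$. Let $u = \sum_{j \in J} \alpha_j v_j$ be a vector outside $V(A\oc)$. Then there are $i \in J$ and $y \in A$ such that $\alpha_i \neq 0$ and $x_i \notperp y$. Choosing $k$ according to (B3), we have $v_k \in V(A)$ and $(u,v_k) = \alpha_i (v_i,v_k) \neq 0$. Hence $u \notin V(A)\oc$ and the claim is shown.

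It follows that $V$ maps $\CL(X)$ to $\CL(H)$ and preserves $\oc$. Since the $v_i$ are linearly independent, $V$ preserves arbitrary intersections, and by (B1), $V$ is injective.
\end{proof}

\begin{theorem} \label{thm:countable-dimension}
Let $H$ be a Hermitian space of countably infinite dimension. Then every countable ortholattice embeds regularly into $\CL(H)$.
\end{theorem}

\begin{proof}
By Example~\ref{ex:MacNeille} and Lemma~\ref{lem:basis}, it suffices to find an $X$-basis for any countable orthoset $X$. Let $e_1, e_2, \ldots$ be an orthogonal Hamel basis of $H$. Let $(i_k, x_k)$, $k \geq 1$, be a sequence in $\{1, 2, \ldots\} \times X$ in which every pair occurs infinitely often.

We define $v_1, v_2, \ldots$ recursively such that $\lin{v_1, \ldots, v_k} = \lin{e_1, \ldots, e_k}$ for all $k$. Assume that $i_k < k$ and $x_k \notperp x_{i_k}$. Then we choose a non-zero $d \in \lin{v_1, \ldots, v_{k-1}}$ that is orthogonal to each $v_j$ with $j < k$ and $j \neq i_k$, and we put $v_k = e_k + d$. By the anisotropy, $d \notperp v_{i_k}$. Thus $v_{i_k}$ is the only one among $v_1, \ldots, v_{k-1}$ that is not orthogonal to $v_k$. In all other cases, we put $v_k = e_k$.

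Clearly, $(v_k)_k$ is a Hamel basis fulfilling (B1) and (B2). Given $J$, $i$, and $y$ as in (B3), any $k > \max J$ with $(i_k,x_k) = (i,y)$ is as required.
\end{proof}

The obstruction met in Proposition~\ref{prop:aleph-one} disappears in the presence of infinitely large scalars.

\begin{theorem} \label{thm:any-size}
Let $F$ be a non-Archimedean ordered field. Then every ortholattice embeds regularly into $\CL(H)$ for some linear space $H$ over $F$ with a positive definite symmetric bilinear form.
\end{theorem}

\begin{proof}
Again, we have to provide an $X$-basis for a given orthoset $X$. We construct, level by level, a forest $I$ whose vertices $i$ carry labels $x_i \in X$. For each $x \in X$, there is one root labelled $x$. A vertex $i$ has, for each $y \notperp x_i$, infinitely many children labelled $y$, and it has no other children.

Let $\tau \in F$ be larger than all natural numbers. Let $H$ have the basis $(v_i)_{i \in I}$ and put $(v_i,v_i) = \tau$, $\,(v_i,v_j) = 1$ if $i$ and $j$ are adjacent, and $(v_i,v_j) = 0$ otherwise. For a non-zero vector $u = \sum_{j \in J} \alpha_j v_j$, the inequalities $2 \alpha_i \alpha_j \geq -\alpha_i^2 - \alpha_j^2$ give
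\[ (u,u) \;\geq\; (\tau - |J|) \sum_{j \in J} \alpha_j^2 \;>\; 0. \]
(B1) and (B2) hold by construction. To see (B3), let $k$ be a child of $i$ labelled $y$ such that neither $k$ nor any child of $k$ belongs to $J$.
\end{proof}

\section{Configurations}
\label{sec:configurations}

A Hamel basis of a space such as $C[0,1]$ is uncountable and cannot be exhausted by finite steps. We shall instead construct closed subspaces of the completion and control how they meet the given space.

In this and the next section, we fix a separable thin pre-Hilbert space $S$ with completion $H$, a subspace $R$ as in Definition~\ref{def:thin}, and a countable ortholattice $L$. Orthocomplements of sets of vectors are taken in $H$ unless stated otherwise.

The subspaces of $H$ that will correspond to $a \in L$ and to $a\oc$ cannot in general span $H$, because $L$ need not be orthomodular. We provide separate labels for the vectors in the gap between them. Let
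\[ \Lambda \;=\; (L \setminus \{0\}) \;\cup\; \{ \hat a \colon a \in L \setminus \{0,1\} \}, \]
where the $\hat a$ are new symbols. On $L \setminus \{0\}$, we keep the orthogonality relation of $L$. For $b \in L \setminus \{0\}$, we let $\hat a \perp b$ and $b \perp \hat a$ if $b \leq a$ or $b \leq a\oc$. No two of the new symbols are orthogonal. Then $\Lambda$ is an orthoset, in which $1$ is not orthogonal to any element.

\begin{definition}
A {\it configuration} is a finite, linearly independent set $\Gamma \subseteq H$ together with a map $\lambda \colon \Gamma \to \Lambda$ such that:
\begin{itemize}
\item[\rm (C1)] $\lambda(u) \perp \lambda(v)$ implies $u \perp v$,
\item[\rm (C2)] $\lin\Gamma \cap R = \lin{\Gamma \cap S}$,
\item[\rm (C3)] $\lambda(u) \in L$ for any $u \in \Gamma \cap S$.
\end{itemize}
We call $\lambda(u)$ the {\it label} of $u$. We say that $v \in H \setminus \Gamma$ {\it can be added with label} $x$ if $\Gamma \cup \{v\}$, with $\lambda(v) = x$, is a configuration again.
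\end{definition}

Given a configuration $\Gamma$ and $x \in \Lambda$, we put
\[ N_x \;=\; \lin{\{ u \in \Gamma \colon \lambda(u) \perp x \}}, \qquad
   T_x \;=\; \lin{\{ u \in \Gamma \cap S \colon \lambda(u) \perp x \}}. \]
These spaces always refer to the configuration currently considered. As $\Gamma$ is linearly independent, the spans of two subsets of $\Gamma$ intersect in the span of their intersection. In view of (C2), we hence have
\begin{equation} \label{fml:NT}
N_x \cap R \;=\; T_x.
\end{equation}

\begin{lemma} \label{lem:adding}
Let $\Gamma$ be a configuration, $x \in \Lambda$, $\,w \in N_x\oc$, and $\epsilon > 0$.
\begin{itemize}
\item[\rm (i)] There is a $v \in H \setminus S$ such that $\|v - w\| < \epsilon$ and $v$ can be added with label $x$.
\item[\rm (ii)] If $x \in L$, there is a $v \in S$ such that $\|v - w\| < \epsilon$ and $v$ can be added with label $x$.
\end{itemize}
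\end{lemma}

\begin{proof}
Note that adding a vector from $N_x\oc \setminus \lin\Gamma$ with label $x$ preserves linear independence as well as (C1).

Ad (i): By Lemma~\ref{lem:room}(ii), we find $v \in N_x\oc \setminus (R + \lin\Gamma)$ with $\|v - w\| < \epsilon$. Then $\lin{\Gamma \cup \{v\}} \cap R = \lin\Gamma \cap R$ and $v \notin S$. Hence (C2) and (C3) are preserved.

Ad (ii): By Lemma~\ref{lem:room}(iii), we find $v \in (S \cap N_x\oc) \setminus \lin\Gamma$ with $\|v - w\| < \epsilon$. As $v \in R$, we have $\lin{\Gamma \cup \{v\}} \cap R = (\lin\Gamma \cap R) + \lin v$. Hence (C2) is preserved, and so is (C3) because $x \in L$.
\end{proof}

The following lemma is the central step. It says that finitely many new vectors suffice to deal with a whole weakly compact subset of $R$.

\begin{lemma} \label{lem:detecting}
Let $\Gamma$ be a configuration, let $x, y \in \Lambda$, and let $K \subseteq R$ be weakly compact.
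\begin{itemize}
\item[\rm (i)] Assume that $K \cap T_x = \emptyset$. Then finitely many vectors from $H \setminus S$ can be added with label $x$ such that no element of $K$ is orthogonal to all of them.
\item[\rm (ii)] Assume that $K \cap T_x \cap T_y = \emptyset$. Then finitely many vectors can be added, each with label $x$ or $y$, such that no element of $K$ is orthogonal to all of them.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): By (\ref{fml:NT}), $K$ is disjoint from the finite-dimensional space $N_x$. For each $s \in K$, there is consequently a $w \in N_x\oc$ such that $|(s,w)| > 1$. This is a weakly open condition on $s$. Hence there are $w_1, \ldots, w_m \in N_x\oc$ such that each $s \in K$ fulfils $|(s,w_j)| > 1$ for some $j$.

Let $r > 0$ be a bound for the norms of the elements of $K$. Since $x \notperp x$, the space $N_x$ does not change when a vector is added with label $x$. By Lemma~\ref{lem:adding}(i), we can therefore successively add $v_1, \ldots, v_m \notin S$ with label $x$ such that $\|v_j - w_j\| < \frac 1 r$. For $s \in K$, $\,|(s,w_j)| > 1$ then implies $(s,v_j) \neq 0$.

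Ad (ii): The set $K \cap T_y$ is weakly compact and disjoint from $T_x$. We apply part (i) to it and denote the set of added vectors by $W$. As $W \cap S = \emptyset$, the space $T_y$ is the same as before. The set $K \cap W\oc$ is weakly compact and, by the choice of $W$, disjoint from $T_y$. A second application of part (i), now to $K \cap W\oc$ and the label $y$, completes the proof.
\end{proof}

\section{Representations: the thin spaces}
\label{sec:embedding}

We shall now build an increasing sequence of configurations $\emptyset = \Gamma_0 \subseteq \Gamma_1 \subseteq \ldots$. Let $R$ be the increasing union of the weakly compact sets $C_n$, let $L$ be the increasing union of the finite sets $L_n$, and let $h_1, h_2, \ldots$ be dense in $H$.

\begin{lemma} \label{lem:stages}
Let $n \geq 1$. Any configuration $\Gamma_{n-1}$ can be extended to a configuration $\Gamma_n$ with the following properties.
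\begin{itemize}
\item[\rm (S1)] For any $a, b \in L_n$ such that $a \nleq b$, there are non-orthogonal vectors in $\Gamma_n$ with the labels $a$ and $b\oc$, respectively.
\item[\rm (S2)] For any $u \in \Gamma_{n-1}$ such that $\lambda(u) \in L$, there is a $v \in \Gamma_n \cap S$ with the same label such that $\|u - v\| < \frac 1 n$.
\item[\rm (S3)] For any $j \leq n$, there is a $v \in \Gamma_n$ with label $1$ such that $\|h_j - v\| < \frac 1 n$.
\item[\rm (S4)] For any $j \leq n$ and $a \in L_n \setminus \{0,1\}$, there is a $v \in \Gamma_n$ with label $\hat a$ such that the distance of $h_j - v$ from $N_{\hat a}$ is less than $\frac 1 n$.
\item[\rm (S5)] Let $u \in \Gamma_{n-1}$ and $a, b \in L_n \setminus \{0\}$. Assume that either $\lambda(u) \in L$ and $\lambda(u) \leq a \vee b$, or $\lambda(u) = \hat a$ and $b = a$. Then $|(s,u)| < \frac 1 n$ holds for any $s \in C_n$ that is orthogonal to all vectors of $\Gamma_n$ with label $a$ or $b$.
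\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many requirements, and each of them, once fulfilled, remains so when the configuration is extended. We may hence treat them one at a time.

Ad (S1): We have $a \neq 0$, $\,b\oc \neq 0$, and $a \notperp b\oc$. By Lemma~\ref{lem:adding}(i), we can add some vector $u$ with label $a$. By linear independence, $u \notin N_{b\oc}$. Hence there is a $w \in (N_{b\oc})\oc$ such that $w \notperp u$, and we add a vector sufficiently close to $w$ with label $b\oc$.

Ad (S2): By (C1), $u \in N_{\lambda(u)}\oc$. Hence Lemma~\ref{lem:adding}(ii) applies with $w = u$.

Ad (S3): We have $N_1 = \{0\}$. Hence Lemma~\ref{lem:adding}(i) applies with $w = h_j$.

Ad (S4): We apply Lemma~\ref{lem:adding}(i) to the orthogonal projection $w$ of $h_j$ onto $N_{\hat a}\oc$.

Ad (S5): By (C3), $T_a \cap T_b$ is spanned by vectors whose labels belong to $L$ and are below $a\oc \wedge b\oc$. In either of the two cases, such a label is orthogonal to $\lambda(u)$. Hence $u \perp T_a \cap T_b$ by (C1). The weakly compact set
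\[ K \;=\; \{ s \in C_n \colon |(s,u)| \geq \tfrac 1 n \} \]
is thus disjoint from $T_a \cap T_b$, and we apply Lemma~\ref{lem:detecting}(ii).
\end{proof}

Let $\Gamma_\infty = \bigcup_n \Gamma_n$. For $a \in L$, we define $M_a$ to be the closed linear span in $H$ of those $u \in \Gamma_\infty$ for which $\lambda(u) \in L$ and $\lambda(u) \leq a$.

\begin{lemma} \label{lem:subspaces}
Let $a, b \in L$.
\begin{itemize}
\item[\rm (i)] $M_0 = \{0\}$, $\,M_1 = H$, and $M_a \perp M_{a\oc}$.
\item[\rm (ii)] $M_a \subseteq M_b$ if and only if $a \leq b$.
\item[\rm (iii)] $S \cap M_a$ is dense in $M_a$.
\item[\rm (iv)] $R \cap M_a\oc = R \cap M_{a\oc}$.
\item[\rm (v)] $R \cap M_a\oc \cap M_b\oc = R \cap M_{a \vee b}\oc$.
\end{itemize}
\end{lemma}

\begin{proof}
Ad (i): $0$ is not a label, and $M_1 = H$ by (S3). The last assertion holds by (C1).

Ad (ii): The ``if'' part is clear. If $a \nleq b$, then $M_a$ is by (S1) not orthogonal to $M_{b\oc}$, whereas $M_b$ is.

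Ad (iii): By (S2), each of the vectors spanning $M_a$ is in the closure of $S \cap M_a$.

Ad (iv): By part (i), the right-hand side is contained in the left-hand side and equality holds if $a \in \{0,1\}$. Let $a \neq 0, 1$ and let $G_a$ be the closed linear span of the vectors with label $\hat a$. By (C1), the subspaces $M_a$, $M_{a\oc}$, and $G_a$ are mutually orthogonal. At each stage we have $N_{\hat a} \subseteq M_a + M_{a\oc}$, hence their sum is dense by (S4). That is,
\[ H \;=\; M_a \oplus M_{a\oc} \oplus G_a. \]
Let $s \in R \cap M_a\oc$ and let $u \in \Gamma_\infty$ have the label $\hat a$. For all sufficiently large $n$, we have $s \in C_n$, $\,u \in \Gamma_{n-1}$, and $a \in L_n$, so that $|(s,u)| < \frac 1 n$ by the second case of (S5). We conclude that $s \perp G_a$ and consequently $s \in M_{a\oc}$.

Ad (v): We may assume $a, b \neq 0$. Let $s \in R$ be orthogonal to $M_a$ and $M_b$, and let $u \in \Gamma_\infty$ have a label in $L$ that is below $a \vee b$. By the first case of (S5), $|(s,u)| < \frac 1 n$ for all sufficiently large $n$. Hence $s \perp M_{a \vee b}$. The converse inclusion is clear.
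\end{proof}

\begin{theorem} \label{thm:thin}
Let $S$ be a separable thin pre-Hilbert space. Then every countable ortholattice embeds into $\CL(S)$.
\end{theorem}

\begin{proof}
With the above notation, let $\phi(a) = S \cap M_a$ for $a \in L$. By Lemma~\ref{lem:subspaces}(iii) and~(iv), the orthocomplement of $\phi(a)$ in $S$ is
\[ S \cap M_a\oc \;=\; S \cap M_{a\oc} \;=\; \phi(a\oc). \]
Hence $\phi$ maps $L$ to $\CL(S)$ and preserves the orthocomplementation. By Lemma~\ref{lem:subspaces}(v), we furthermore have $\phi(a\oc) \cap \phi(b\oc) = \phi(a\oc \wedge b\oc)$ for all $a, b \in L$. Thus $\phi$ preserves binary meets and consequently also binary joins. Finally, $\phi$ is injective by Lemma~\ref{lem:subspaces}(ii) and~(iii).
\end{proof}

\section{Identities and completeness}
\label{sec:laws}

We can now answer the question raised in the introduction.

\begin{theorem} \label{thm:no-law}
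Let $S$ be a separable thin pre-Hilbert space, or a Hermitian space of countably infinite dimension. Then an identity holds in $\CL(S)$ if and only if it holds in all ortholattices.
\end{theorem}

\begin{proof}
$\CL(S)$ is universal by Theorem~\ref{thm:thin} or Theorem~\ref{thm:countable-dimension}, respectively. Hence Lemma~\ref{lem:universal} applies.
\end{proof}

The results of Adams \cite{Ada} and Goldblatt \cite{Gol2} concern the orthomodular law. We next extend them to arbitrary laws.

\begin{corollary} \label{cor:completions}
\begin{itemize}
\item[\rm (i)] Every ortholattice embeds regularly into the MacNeille completion of a modular ortholattice.
\item[\rm (ii)] Let $F$ be $\Reals$ or $\Complexes$. A variety of ortholattices that contains $\CL(F^n)$ for all $n \geq 1$ and is closed under MacNeille completions consists of all ortholattices.
\end{itemize}
\end{corollary}

\begin{proof}
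Ad (i): This holds by Theorem~\ref{thm:any-size}, because $\CL(H)$ is the MacNeille completion of $\CL_0(H)$.

Ad (ii): Let $H$ be the space of finitely supported sequences over $F$. Any finitely many elements of $\CL_0(H)$ lie, for some non-zero finite-dimensional $E \subseteq H$, in the subortholattice consisting of the spaces $A$ and $A + E\oc$, where $A$ is a subspace of $E$. The latter is isomorphic to $\CL(E) \times \CL(F)$. Hence the variety contains $\CL_0(H)$ and thus $\CL(H)$. The assertion follows from Theorem~\ref{thm:no-law}.
\end{proof}

\begin{corollary} \label{cor:elementary}
Let $\mathcal X$ be a class of orthosets that is defined by first-order sentences and contains $H \setminus \{0\}$ for some infinite-dimensional Hilbert space $H$. Then there is an $X \in \mathcal X$ such that $\CL(X)$ does not satisfy any non-trivial identity.
\end{corollary}

\begin{proof}
We regard $H$, together with its scalar field, the involution, and the inner product, as a two-sorted structure. By the L\"owenheim--Skolem Theorem, it has a countable elementary substructure. This is a Hermitian space $H_0$ of countably infinite dimension over a countable field. Then $X = H_0 \setminus \{0\}$ belongs to $\mathcal X$, and Theorem~\ref{thm:no-law} applies.
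\end{proof}

We conclude with the announced strengthening of the Amemiya--Araki Theorem. A {\it state} on an ortholattice $L$ is a map $m \colon L \to [0,1]$ such that $m(1) = 1$ and $m(a \vee b) = m(a) + m(b)$ whenever $a \perp b$. Greechie has shown that there is a finite orthomodular lattice without any state \cite{Gre}.

By Proposition~\ref{prop:hyperplane}, some hypothesis on $S$ is indispensable in the following theorem. We do not attempt here to determine the identities of those incomplete spaces that are not thin or not separable.

\begin{theorem} \label{thm:completeness}
Let $S$ be a separable pre-Hilbert space. Assume that $S$ is a Fr\'echet space in some topology at least as fine as the norm topology, or that $S$ is a countable union of weakly compact sets. Then the following are equivalent:
\begin{itemize}
\item[\rm (a)] $S$ is a Hilbert space.
\item[\rm (b)] $\CL(S)$ is orthomodular.
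\item[\rm (c)] $\CL(S)$ satisfies some non-trivial identity.
\item[\rm (d)] $\CL(S)$ possesses a state.
\item[\rm (e)] Some countable ortholattice does not embed into $\CL(S)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) $\Rightarrow$ (c): This is clear.

(c) $\Rightarrow$ (e): This holds by Lemma~\ref{lem:universal}.

(a) $\Rightarrow$ (d): For a unit vector $u$, let $m(A)$ be the squared norm of the orthogonal projection of $u$ onto $A$.

(d) $\Rightarrow$ (e): A state restricts to a state on each subortholattice. Hence Greechie's lattice does not embed into $\CL(S)$.

(e) $\Rightarrow$ (a): Assume that $S$ is incomplete. Then $S$ is thin, by Lemma~\ref{lem:criteria}(ii) under the first hypothesis and by Definition~\ref{def:thin} under the second one. By Theorem~\ref{thm:thin}, every countable ortholattice embeds into $\CL(S)$.
\end{proof}

\end{document}
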